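\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sn}{sn}

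\begin{document}
\title{A sharp stability condition for resonant quadratic\\
Klein-Gordon systems in two space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For quadratic Klein-Gordon systems in two space dimensions with resonant
masses $m_2=2m_1$, the null condition of Delort, Fang and Xue requires two
polynomials $\Phi_1$, $\Phi_2$ to vanish on the unit hyperboloid. We prove
that, for semilinear systems and for quasi-linear systems with scalar
principal part, the zero solution is stable if and only if
$\Phi_1\Phi_2\ge0$. When this condition fails, arbitrarily small data
produce solutions which leave a fixed neighborhood of zero; in the
semilinear case they blow up for suitable higher order terms. For symmetric
quasi-linear systems with any number of components and any masses, we show
that small solutions are global and decay at the free rate if and only if a
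reduced system of ordinary differential equations satisfies a boundedness
condition. Every variational system does. We also find the asymptotic profile
of these global solutions, which answers a question of Katayama, Ozawa and
Sunagawa.\\

\noindent{\bf Key Words:} Nonlinear Klein-Gordon systems; Mass resonance;
Modified scattering; Small data blow-up.\\
\noindent{\bf Mathematics Subject Classification:} 35L70, 35B40, 35B44, 35L15
\end{abstract}

\section{Introduction}
This paper is concerned with small solutions of the Cauchy problem
\begin{align}
 &(\Box+m_j^2)u_j=F_j(u,\pa u,\pa^2u),
 \qquad t\ge0,\ x\in\R^2,\ 1\le j\le N,\label{eq}\\
 &u(0,x)=f(x),\quad \pa_tu(0,x)=g(x).\label{data}
\end{align}
Here $u$ is $\R^N$-valued, $m_j>0$, $\Box=\pa_t^2-\Delta$, and
$\pa=(\pa_0,\pa_1,\pa_2)$ with $\pa_0=\pa_t$. We always assume that $F$ is
smooth and has the symmetric quasi-linear form
\begin{equation}\label{QL}
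 F_j=\sum_{k=1}^N\sum_{a,b=0}^2\gamma^{jk}_{ab}(u,\pa u)\pa_a\pa_bu_k
 +\widetilde F_j(u,\pa u),\qquad
 \gamma^{jk}_{ab}=\gamma^{kj}_{ab}=\gamma^{jk}_{ba},
\end{equation}
where $\gamma$ vanishes at the origin and $\widetilde F$ vanishes there to
second order. The principal part is called {\em scalar} if
$\gamma^{jk}_{ab}=\delta_{jk}\gamma_{ab}$. This includes the semilinear case
$\gamma=0$.

Free solutions decay like $t^{-1}$, so quadratic terms are critical. Let
$N=2$ and $m_1\le m_2$. If $m_2\ne2m_1$, small solutions are global and
asymptotically free, that is, they approach free solutions in the energy norm
(Sunagawa \cite{suna1}, Tsutsumi \cite{tsu}). If $m_2=2m_1$, this is no longer
true \cite{suna2}, and the known results are expressed by two polynomials
$\Phi_1$, $\Phi_2$ on the unit hyperboloid. Delort-Fang-Xue \cite{dfx} proved
global existence under the null condition $\Phi_1=\Phi_2=0$. Under the same
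condition, Katayama-Ozawa-Sunagawa \cite{kos} allowed data in weighted Sobolev
spaces and proved that the solutions are asymptotically free.
Kawahara-Sunagawa \cite{ks} obtained global existence and the free decay rate
for compactly supported data when $\Phi_1\Phi_2$ is real and uniformly
positive. They suggested that these solutions are not asymptotically free. The
problem of finding their profile, even for the Yukawa interaction
$F=(u_1u_2,u_1^2)$, is posed in \cite[Remark 2.1]{kos}. All these conditions
are only sufficient. As far as we know, no system \eqref{eq} with an unstable
zero solution has been found; the blow-up example of Zhu \cite{zhu} has
different propagation speeds.

Our aim is to find the exact condition. For systems with scalar principal
part it is
\[
 \Phi_1\Phi_2\ge0 .
\]
Necessity holds for all systems \eqref{QL}. We also characterize the free
decay rate for arbitrary $N$ and arbitrary masses, and we determine the
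asymptotic profiles.

Our starting point is the reduction to ordinary differential equations along
timelike rays, which goes back to Klainerman \cite{kl1} and Delort \cite{de}
and is used in \cite{dfx}, \cite{ks}. The idea that the reduced system should
decide global existence is that of the weak null condition of
Lindblad-Rodnianski \cite{lr}. Reduced systems with bounded solutions were
treated by Keir \cite{keir} for wave equations, and by Katayama-Sakoda
\cite{kasa} and Katayama-Masaki (see the account in \cite{mu}) for
Schr\"odinger systems. For cubic Klein-Gordon systems on the line, see
\cite{kims} and \cite{msu}. Recently Masaki-Uriya \cite{mu} described the
profile for the Schr\"odinger analogue of the Yukawa system by elliptic
functions. They also wrote down the blowing-up solutions of the reduced system
that we use in Section 7, but did not derive instability of the partial
differential equation from them.

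Both directions of our criterion involve unbounded solutions of the reduced
system. If $\Phi_1\Phi_2\ge0$ has zeros, $u$ may decay only like
$t^{-1+c\eps}$, and the usual energy inequality gives no polynomial bound. We
replace it by an energy with frequency weights built from $|\Phi_1|$ and
$|\Phi_2|$, corrected by a normal form in the spirit of \cite{sh},
\cite{hitw}. If $\Phi_1\Phi_2\ge0$ fails, the solution first decays to the
size $e^{-c/\eps}$, and we have to follow it until it has size one. We do this
with an approximate solution of arbitrarily high order, from which we solve
backward in time as in \cite{merle}, and a final comparison with a solution
depending on one variable.

\section{Main results}
Let $\HH=\{\om\in\R^3:\om_0^2-\om_1^2-\om_2^2=1,\ \om_0>0\}$. For $|x|<t$ we
put
\[
 \tau=\sqrt{t^2-|x|^2},\qquad \om=\pa\tau=(t,-x)/\tau\in\HH,\qquad s=\log\tau .
\]
Let $Q$ be the quadratic part of the Taylor expansion of $F$. For $A\in\C^N$
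and $v_k(\theta)=\Re(A_ke^{im_k\theta})$ we have a finite expansion
\begin{equation}\label{expand}
 \frac{e^{-im_j\theta}}{im_j}\,
 Q_j\bigl(v,(\om_av')_a,(\om_a\om_bv'')_{a,b}\bigr)
 =P_j(\om,A)+\sum_{\mu\ne0}e^{i\mu\theta}P_{j,\mu}(\om,A).
\end{equation}
The coefficients are quadratic in $(A,\bar A)$ and polynomials of degree at
most three in $\om$. The {\em reduced system} is
\begin{equation}\label{red}
 \pa_sA=P(\om,A),
\end{equation}
with $\om\in\HH$ as a parameter. For $N=2$ and $m_2=2m_1$ it reads
\begin{equation}\label{red2}
 \pa_sA_1=c_1\bar A_1A_2,\qquad \pa_sA_2=c_2A_1^2,\qquad
 c_j=\frac{\Phi_j(\om)}{im_j}.
\end{equation}
This defines polynomials $\Phi_1$, $\Phi_2$, which are those of \cite{ks},
\cite{kos}. They satisfy $\Phi_j(-\om)=\overline{\Phi_j(\om)}$.

\begin{dfn}
For $N=2$ and $m_2=2m_1$, the {\em sign condition} means that
$\Phi_1(\om)\Phi_2(\om)\in[0,\infty)$ for all $\om\in\HH$. For general $N$,
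the {\em boundedness condition} means that there are $C,L\ge0$ such that, for
every $\om\in\HH$, every solution of \eqref{red} exists for all $s\ge0$ and
satisfies $|A(s)|\le C\om_0^L|A(0)|$.
\end{dfn}

We write $\jb y=(1+|y|^2)^{1/2}$ and measure the data by
\[
 \|(f,g)\|_n=\sum_{|I|\le n+1}\|\jb x^n\pa_x^If\|_{L^2}
 +\sum_{|I|\le n}\|\jb x^n\pa_x^Ig\|_{L^2}.
\]
A global solution with such data is understood to belong to
$\bigcap_{k=0}^nC^k([0,\infty);H^{n+1-k})$.

\begin{thm}\label{thm1}
Let $N=2$ and $m_2=2m_1$.
\begin{enumerate}
\item[\rm(i)] Assume the sign condition, and let the principal part be scalar.
There is an integer $n$ with the following property. For every $\kappa>0$, if
$\eps=\|(f,g)\|_n$ is small enough, then \eqref{eq}--\eqref{data} has a unique
global solution, and
\[
 |u|+|\pa u|\le C\eps\jb t^{\kappa}\jb{t+|x|}^{-1}.
\]
\item[\rm(ii)] Assume that the sign condition fails. There is $\delta_0>0$ such
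that, for every $n$ and every small $\eps>0$, one can find
$f,g\in C_0^\infty$ with $\|(f,g)\|_n\le\eps$ for which
\eqref{eq}--\eqref{data} has no smooth solution on
$[0,e^{C_n/\eps}]\times\R^2$ with $|u|\le\delta_0$.
\item[\rm(iii)] Assume that the sign condition fails and $F$ is semilinear.
There are a smooth semilinear $F^\sharp$, equal to $F$ near the origin, and
$C_0^\infty$ data tending to zero in every norm $\|\cdot\|_n$, for which the
system with nonlinearity $F^\sharp$ has no global smooth solution.
\end{enumerate}
\end{thm}

In particular, a semilinear quadratic part $Q$ guarantees small data global
existence, whatever the higher order terms are, if and only if it satisfies
the sign condition. Some choice of higher order terms is needed in (iii),
because a compactly supported semilinear $F$ admits no blow-up.

\begin{thm}\label{thm2}
Let $N\ge1$ and $m_1,\dots,m_N>0$ be arbitrary. The boundedness condition
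holds if and only if there are $n$ and $C$ such that, whenever
$\eps=\|(f,g)\|_n$ is small enough, \eqref{eq}--\eqref{data} has a global
solution with
\begin{equation}\label{free}
 |u|+|\pa u|\le C\eps\jb{t+|x|}^{-1}.
\end{equation}
\end{thm}

\begin{thm}\label{thm3}
Assume the hypotheses of Theorem {\rm\ref{thm1}(i)} or the boundedness
condition. Let $n$ be large and $\eps=\|(f,g)\|_n$ small. There is a solution
$A(s,\om)$ of \eqref{red} on $[0,\infty)\times\HH$, with
$|A(0,\om)|\le C\eps\om_0^{10-n}$, such that for $|I|\le1$ and $t\ge1$
\begin{gather*}
 \pa^Iu_j=\frac{\mathbf 1_{\{t\ge\jb x\}}}{\tau}
 \Re\Bigl((im_j\om)^IA_j(\log\tau,\om)e^{im_j\tau}\Bigr)+\mathcal R_{j,I},\\
 \|\mathcal R_{j,I}(t)\|_{L^2}+t\|\mathcal R_{j,I}(t)\|_{L^\infty}
 \le C\eps t^{-\sigma},
\end{gather*}
where $\sigma=\sigma(n)>0$. For data $\eps(f,g)$ with fixed Schwartz functions
$f,g$, we have $\eps^{-1}A(0,\cdot)\to A^0$ locally uniformly as $\eps\to0$,
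where
\[
 A_j^0(\om)=(im_j\om_0\hat f_j+\hat g_j)(m_j\om_1,m_j\om_2),\qquad
 \hat f(\xi)=\frac1{2\pi}\int e^{-ix\cdot\xi}f(x)\,dx .
\]
\end{thm}

\begin{cor}\label{cor1}
Let $F_j=\mathcal L_{u_j}-\sum_a\pa_a(\mathcal L_{\pa_au_j})$, where
$\mathcal L(u,\pa u)$ is smooth and vanishes to third order at the origin.
Then the boundedness condition holds for any $N$ and any masses. Thus small
solutions of every variational system are global and satisfy \eqref{free}.
\end{cor}

\begin{cor}\label{cor2}
In Theorem {\rm\ref{thm3}}, let $N=2$ and $m_2=2m_1$. If one of
\[
 J_1=\Re(\bar\Phi_1A_1^2\bar A_2),\qquad J_2=\Re(\Phi_2A_1^2\bar A_2)
\]
does not vanish identically for $A=A^0$, the solution with data $\eps(f,g)$ is
not asymptotically free for small $\eps>0$. Hence the null condition, which is
sufficient by \cite{kos}, is also necessary for all small solutions to be
asymptotically free.
\end{cor}

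\begin{rmk}
The sign condition gives $|c_2|c_1=-|c_1|\bar c_2$, so
\begin{equation}\label{cons}
 |c_2||A_1|^2+|c_1||A_2|^2
\end{equation}
is conserved by \eqref{red2}. So are $J_1$ and $J_2$, since $c_1c_2$ is real.
By \eqref{cons}, the condition of \cite{ks} implies the boundedness condition
with $L=3$. For $F=(u_1u_2,u_1^2)$ we have $\Phi_1=\Phi_2=1/4$, and
\eqref{red2} is integrated in \cite{abdp}, \cite{mu}. Put
$H=|A_1|^2+2|A_2|^2$ and $J=\Re(A_1^2\bar A_2)$, and let $y_1\le y_2\le y_3$
be the roots of $y(H-2y)^2=J^2$. If $J\ne0$, then
\begin{gather*}
 |A_2|^2=y_1+(y_2-y_1)\sn^2\Bigl(\frac{\sqrt{y_3-y_1}}{4m_1}(s-s_0),
 \sqrt{\frac{y_2-y_1}{y_3-y_1}}\,\Bigr),\\
 \pa_s\arg A_j=-\frac{J}{4m_j|A_j|^2}.
\end{gather*}
With Theorem \ref{thm3} this solves the problem posed in \cite{kos}: the two
components exchange energy periodically in $\log\tau$.
\end{rmk}

\begin{rmk}
For $F=(u_1u_2,\lambda(\pa_1u_1)^2)$ we have
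$\Phi_1\Phi_2=-\lambda m_1^2\om_1^2/16$. The zero solution is unstable for
$\lambda>0$ and stable for $\lambda\le0$. In the stable case the boundedness
condition fails, and by Theorem \ref{thm3} there are solutions which decay
only like $t^{-1+c\eps}$ along rays in the plane $x_1=0$.
\end{rmk}

\begin{rmk}
One case is not decided here: two-component systems with a non-scalar principal
part which satisfy the sign condition but not the boundedness condition.
\end{rmk}

Section 3 collects preliminary estimates. In Section 4 we derive the reduced
system and study its perturbations. Section 5 contains the energy estimate
needed for Theorem \ref{thm1}(i). We prove the results on global solutions in
Section 6, and Theorem \ref{thm1}(ii),(iii) in Section 7. We write
$A\lesssim B$ for $A\le CB$, and $A\sim B$ if also $B\lesssim A$. The norm
$\|\cdot\|$ is that of $L^2(\R^2)$, and
$|\pa^{\le k}w|=\sum_{|I|\le k}|\pa^Iw|$.

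\section{Notations and preliminaries}
Let $\Gamma=(t\pa_1+x_1\pa_t,\ t\pa_2+x_2\pa_t,\ x_1\pa_2-x_2\pa_1)$ and
$Z=(\pa,\Gamma)$. These fields commute with $\Box$, and $[\Gamma_i,\pa_a]$ is a
linear combination of the $\pa_b$. We put
\[
 |w|_k=\sum_{|I|\le k}|Z^Iw|,\qquad \|w\|_E=\|w\|+\|\pa w\|,\qquad r=|x|.
\]
In the coordinates $(\tau,\om)$ the fields $\Gamma$ act only on $\om$, and they
do not raise the degree of a polynomial in $\om$. We have
$\pa_\tau=\om_0\pa_0-\om_1\pa_1-\om_2\pa_2$ and
\begin{equation}\label{hyp}
 \pa_a=\om_a\pa_\tau+\frac1\tau\sum_il_{ai}(\om)\Gamma_i,\qquad
 \Box w=\frac1\tau\pa_\tau^2(\tau w)-\frac1{\tau^2}\Delta_\HH w,
\end{equation}
where the $l_{ai}$ are linear and
$\Delta_\HH=\Gamma_1^2+\Gamma_2^2-\Gamma_3^2$.

We freely use local existence, uniqueness in cones and the energy inequality
for \eqref{eq} (see \cite[Chapter 6]{hor}). In a priori estimates we assume
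that the data, and hence $u(t)$, are Schwartz functions. The estimates are
uniform and extend to general data by approximation.

The next lemma is Georgiev's estimate \cite{geo} (see also
\cite[Lemma 3.2]{kos}), after summation over the dyadic pieces.

\begin{lem}\label{geo}
Let $m,\delta>0$ and $(\Box+m^2)w=h$. Then
\[
 \jb{t+r}|w(t,x)|\lesssim
 \jb t^\delta\sup_{0\le t'\le t}\jb{t'}^{-\delta}
 \bigl\|\jb{t'+r}|h(t')|_4\bigr\|+\bigl\|\jb r^2|w(0)|_5\bigr\|.
\]
\end{lem}

Near and outside the light cone, the equation improves the decay. This
observation is due to Klainerman \cite{kl2}.

\begin{lem}\label{cone}
Let $0<\delta\le1/8$, $\eps\le1$, and let $u$ solve \eqref{eq} on $[0,T)$ with
\begin{equation}\label{rough}
 \jb{t+r}|u|_{n-7}\lesssim\eps\jb t^\delta .
\end{equation}
Then, for $t\ge1$,
\begin{align}
 |u|_k&\lesssim\eps t^{-1+\delta}\om_0^{k+8-n}+\eps t^{-2+2\delta}
 &&(r<t,\ k\le n-7),\label{in}\\
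 |u|_{n-9}&\lesssim\eps r^{-2}t^{2\delta}&&(r\ge t).\label{out}
\end{align}
\end{lem}

\begin{proof}
For $r<t$, the identity $\pa_i=t^{-1}\Gamma_i-(x_i/t)\pa_t$ gives
$\Box w=\om_0^{-2}\pa_t^2w+O(t^{-1}|w|_2)$. Hence \eqref{eq} implies
$|u|_k\lesssim\om_0^{-2}|u|_{k+2}+\eps t^{-2+2\delta}$ for $k\le n-9$.
Iteration yields \eqref{in}.

For $r\ge t$, we use $\pa_t=r^{-2}(x_1\Gamma_1+x_2\Gamma_2)-(t/r)\pa_r$ to get
\[
 \Box w=-(1-t^2/r^2)\pa_r^2w+O(r^{-1}|w|_2).
\]
Thus $\psi=r^2Z^Iu_j$ with $|I|\le n-9$ satisfies
$m_j^2\psi-(1-t^2/r^2)\pa_r^2\psi=O(\eps t^{2\delta})$. At a maximum point of
$|\psi|$ in $\{r\ge t\}$, either $r=t$ or $\psi\pa_r^2\psi\le0$. In both cases
$|\psi|\lesssim\eps t^{2\delta}$.
\end{proof}

\section{The reduced system}
Let $n\ge40$ and $p=[n/2]+3$. For a small $\sigma>0$ we put
\[
 D=\{(t,x):r<t<T,\ \om_0\le t^\sigma\}.
\]
The ray with parameter $\om$ enters $D$ at
$s=s_\om:=(\sigma^{-1}-1)\log\om_0$.

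\begin{prp}\label{ray}
There is $\sigma=\sigma(n)>0$ such that, if \eqref{rough} holds with
$\delta\le\sigma$, there is $\beta:D\to\C^N$ satisfying, for $|I|+|J|\le p$,
\begin{gather}
 \Bigl|\Gamma^J\Bigl(\tau\pa^Iu_j
 -\Re\bigl((im_j\om)^I\beta_je^{im_j\tau}\bigr)\Bigr)\Bigr|
 \lesssim\eps\om_0^{-n}\tau^{-1/2},\label{rep}\\
 \pa_s\beta=P(\om,\beta)+R,\qquad
 |\Gamma^JR|\lesssim\eps\om_0^{-n}e^{-s/2},\label{pert}\\
 |(\Gamma^J\beta)(s_\om,\om)|\lesssim\eps\om_0^{|J|+10-n}.\label{init}
\end{gather}
\end{prp}

\begin{proof}
We write $h=\OO_k(\tau^{-l})$ if $|\Gamma^Jh|\lesssim\eps\tau^{-l+C\sigma}$ in
$D$ for $|J|\le k$, with $C=C(n)$. Since $\om_0,t^\delta\le\tau^{2\sigma}$ in
$D$, polynomial factors in $\om$ do not affect this notation. Put
\[
 \alpha_j=e^{-im_j\tau}\Bigl(1+\frac1{im_j}\pa_\tau\Bigr)(\tau u_j).
\]
Then $\pa_\tau^l(\tau u_j)=\Re((im_j)^l\alpha_je^{im_j\tau})$ for $l=0,1$, and
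by \eqref{hyp}
\begin{equation}\label{alpha}
 im_je^{im_j\tau}\pa_\tau\alpha_j=(\pa_\tau^2+m_j^2)(\tau u_j)
 =\tau F_j+\tau^{-1}\Delta_\HH u_j .
\end{equation}
In particular $\alpha=\OO_p(1)$ and $\pa_\tau\alpha=\OO_p(\tau^{-1})$. Let
$|I|+k\le p+2$. Repeated use of \eqref{hyp} gives
$\tau\pa^Iu=\om^I\pa_\tau^{|I|}(\tau u)+\OO_k(\tau^{-1})$. We lower the order
in $\pa_\tau$ by \eqref{alpha} and obtain
\begin{equation}\label{rep0}
 \tau\pa^Iu_j=\Re\bigl((im_j\om)^I\alpha_je^{im_j\tau}\bigr)+\OO_k(\tau^{-1}).
\end{equation}
Inserting this into \eqref{alpha} and using \eqref{expand}, we find
\[
 \pa_\tau\alpha=\frac1\tau P(\om,\alpha)
 +\frac1\tau\sum_{\mu\ne0}e^{i\mu\tau}P_\mu(\om,\alpha)+\OO_p(\tau^{-2}).
\]
Hence $\beta=\alpha-\sum_{\mu\ne0}(i\mu\tau)^{-1}e^{i\mu\tau}P_\mu(\om,\alpha)$
satisfies $\beta-\alpha=\OO_p(\tau^{-1})$ and
$\pa_s\beta=P(\om,\beta)+\OO_p(\tau^{-1})$. This gives \eqref{rep} and
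\eqref{pert} for small $\sigma$. Finally
$|\Gamma^J\alpha|\lesssim t|u|_{|J|+1}$, and $t=\om_0^{1/\sigma}$ at
$s=s_\om$. So \eqref{init} follows from \eqref{in}.
\end{proof}

In the next lemma $P'$ is the real differential of $P$ in $A$.

\begin{lem}\label{ode}
Assume the boundedness condition, or the sign condition (in which case we put
$L=0$). Let $0<\mu\le1/8$, and let $\pa_s\beta=P(\om,\beta)+R$ on $[0,s_1)$,
where $s_1\le\infty$, $|\beta(0)|\le\eta$ and $|R|\le\eta e^{-s/2}$. If
$\om_0^{L+3}\eta$ is small enough, depending on $\mu$, then the following hold.
\begin{enumerate}
\item[\rm(a)] Under the boundedness condition, $|\beta|\lesssim\om_0^L\eta$.
Under the sign condition, $|\beta|\lesssim\eta e^{\mu s}$ and
$|\Phi_1\beta_2|\lesssim\om_0^3\eta$.
\item[\rm(b)] The propagator of $\pa_sB=P'(\om,\beta)B$ satisfies
$|\Psi(s,s')|\lesssim e^{\mu\max(s,s')}$.
\item[\rm(c)] There is a solution $A$ of \eqref{red} with
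$|A-\beta|\lesssim\eta e^{-s/4}$ on $[0,s_1)$.
\end{enumerate}
\end{lem}

\begin{proof}
First, (b) implies (c). Indeed, since $\om_0^3\eta$ is small, the map
\[
 B\mapsto\int_s^{s_1}\Psi(s,s')\bigl(R-P(\om,B)\bigr)(s')\,ds'
\]
is a contraction of a set $\{|B|\le C\eta e^{-s/4}\}$, and we take $A=\beta+B$.

Assume the boundedness condition. On any interval $[0,s_2)$ where
$|\beta|\le M\om_0^L\eta$ we have $|P'(\om,\beta)|\le\mu$. So (b) and (c) hold
there with constants independent of $M$. Then $|A(0)|\lesssim\eta$, and the
boundedness condition gives $|\beta|\le C\om_0^L\eta$. With $M=2C$, a
continuity argument completes this case.

Assume the sign condition. By the conservation of \eqref{cons},
\[
 \bigl(|c_1c_2||\beta_1|^2+|c_1\beta_2|^2\bigr)^{1/2}\le\lambda:=C\om_0^3\eta,
\]
and we may assume $|c_j|\eta\le\lambda$. The first equation gives
$|\beta_1|\le3\eta e^{\lambda s}$, and then the second gives
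$|\beta_2|\lesssim\eta e^{2\lambda s}$. This proves (a). For (b), fix $\bar s$
and put $b_j=|c_j|\sup_{[0,\bar s]}|\beta_1|$. Then
$b_j\le3\lambda e^{\lambda\bar s}$ and $b_1b_2\le\lambda^2$. On $[0,\bar s]$,
\[
 |\pa_sB_1|\le\lambda|B_1|+b_1|B_2|,\qquad|\pa_sB_2|\le2b_2|B_1| .
\]
Hence $y=(b_2+\lambda)|B_1|+(b_1+\lambda)|B_2|$ satisfies
$|y'|\le3\lambda y$. It follows that $|\Psi(s,s')|\lesssim e^{4\lambda\bar s}$
for $s,s'\le\bar s$.
\end{proof}

\section{Energy estimate without the free decay rate}
In this section we assume the hypotheses of Theorem \ref{thm1}(i) and write
$m=m_1$. After division by $1-\gamma_{00}$ we may suppose $\gamma_{00}=0$; this
does not change $\Phi_j$ on $\HH$. Let $Q(u,w)$ be the symmetric bilinear
expression with $Q(u,u)=Q(u,\pa u,\pa^2u)$, and let $\gamma'_{ab}$ be
$\gamma_{ab}(u,\pa u)$ minus its linear part. We put
\[
 z=\Phi_1\bigl(\pa/(im_2)\bigr)u_2,\qquad
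 \mm(t)=\eps^{1/2}\jb t^{-1+\kappa},
\]
and consider a solution $u$ of \eqref{eq} on $[0,T)$ with
\begin{equation}\label{assume}
 |u|_p\le\mm,\qquad|z|+|\pa z|\le\eps^{1/2}\jb t^{-1}.
\end{equation}

\begin{prp}\label{energy}
Let $p$ be large, $\kappa>0$ small, and $\eps$ small depending on $\kappa$.
Suppose that each member $w$ of a finite family of $\R^2$-valued functions
satisfies
\begin{equation}\label{lin}
 (\Box+m_j^2)w_j=2Q_j(u,w)+\sum_{a,b}\gamma'_{ab}\pa_a\pa_bw_j+G_j+h_j,
\end{equation}
where $G_j$ is a linear combination of products
$(\pa^Iu_k)\pa_a\widetilde w_l$ with $|I|\le2$ and $\widetilde w$ in the
family. Then, with all norms summed over the family,
\[
 \|w(t)\|_E\lesssim\jb t^{2\kappa}\Bigl(\|w(0)\|_E+\int_0^t
 \bigl(\|h\|+\jb{t'}^{-1+C\kappa}\|(w,\pa w)\|_{H^{-1}}\bigr)dt'\Bigr).
\]
If all $G_j$ vanish, the $H^{-1}$ term can be omitted. The constant $C$ and
the thresholds for $p$ and $\kappa$ are absolute.
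\end{prp}

We need two lemmas. For a symbol $b(\eta,\xi)$ we put
\[
 B[b](U,V)=\frac1{(2\pi)^2}\iint e^{ix\cdot(\eta+\xi)}b(\eta,\xi)
 \hat U(\eta)\hat V(\xi)\,d\eta\,d\xi .
\]

\begin{lem}\label{mult}
Suppose that, for each $\xi$, $b(\cdot,\xi)$ is supported in a disc of radius
$\rho$ and $|\pa_\eta^Ib|\le M\rho^{-|I|}$ for $|I|\le3$. Then
$\|B[b](U,V)\|\lesssim M\|U\|_{L^\infty}\|V\|$.
\end{lem}

\begin{proof}
We have $b=\int e^{-iy\cdot\eta}k(y,\xi)\,dy$ with
$|k|\lesssim M\rho^2\jb{\rho y}^{-3}$, and
$B[b](U,V)=\int U(\cdot-y)\,k(y,-i\nabla)V\,dy$.
\end{proof}

Let $\Lambda_j(\xi)=(m_j^2+|\xi|^2)^{1/2}$; we use the same letter for a symbol
and its Fourier multiplier. An {\em interaction} consists of indices
$j,k,l\in\{1,2\}$ and signs $\iota,\iota'$. We associate with it
\[
 \phi=\iota\Lambda_k(\eta)+\iota'\Lambda_l(\xi)-\Lambda_j(\xi+\eta),\qquad
 y=\iota\eta/m_k,\qquad y'=\iota'\xi/m_l .
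\]
It is called {\em resonant} if $\iota m_k+\iota'm_l=m_j$. Then $\phi=0$ at
$y=y'$. There are three resonant interactions:
\begin{equation}\label{three}
 (j;k^\iota,l^{\iota'})=(2;1^+,1^+),\quad(1;1^-,2^+),\quad(1;2^+,1^-).
\end{equation}

\begin{lem}\label{phase}
Let $R\ge1$ and $|\eta|\le2R$. Then $|\phi|\gtrsim R^{-3}\min(1,|y-y'|^2)$ for
the resonant interactions, and $|\phi|\gtrsim R^{-3}$ for the others.
\end{lem}

\begin{proof}
The number $e=\iota\iota'((\iota m_k+\iota'm_l)^2-m_j^2)$ is nonnegative,
because $m_j,m_k,m_l$ satisfy the triangle inequalities. We compute
\[
 \iota\iota'\phi\cdot\bigl(\phi+2\Lambda_j(\xi+\eta)\bigr)
 =2m_km_l\bigl(\jb y\jb{y'}-1-y\cdot y'\bigr)+e
 \ge m_km_l\frac{|y-y'|^2}{\jb y\jb{y'}}+e .
\]
As $\jb y\lesssim R$ and $\jb{y'}\lesssim R\jb{y-y'}$, we get
$|\phi|\gtrsim R^{-3}(|y-y'|^2+e)\jb{y-y'}^{-2}$. This suffices unless
$\iota m_k+\iota'm_l=-m_j$ and $|y-y'|$ is small. In that case
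$|\phi|\ge2m_j-C|y-y'|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{energy}]
We use the calculus of pseudodifferential operators in $x$ with symbols in
$S^k_{1,0}$ (see \cite[Section 18.1]{hor3}). The {\em size} of an operator
means a bound for the finitely many seminorms of its symbol that enter the
estimates below. Their number is absolute, and this fixes the threshold for
$p$. Put $\nu=\jb t^{-2\kappa}$, so that
$\nu^{1/2}\mm=\eps^{1/2}\jb t^{-1}$. All exponents $C$ in $\nu^{-C}$ are
absolute. We take $\kappa$ so small that
$\nu^{-C}\mm\le\eps^{1/2}\jb t^{-1/2}$ for each of them.

\medskip\noindent{\em Step 1: a first order system.}
Let $U_k=u_k-i\Lambda_k^{-1}\pa_tu_k$, and write $U^+=U$, $U^-=\bar U$. Then
$u=\Re U$ and $(\pa_t-i\Lambda_k)U_k=-i\Lambda_k^{-1}F_k$. Since
$\Lambda_k^{-1}$ is bounded on $L^\infty$, we have $U=O(\mm)$ and
$(\pa_t-i\Lambda_k)U_k=O(\mm^2)$ in $W^{p-2,\infty}$.

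Let $X=\gamma_{01}\pa_1+\gamma_{02}\pa_2$, and let $K_j$ have the symbol
\[
 \Bigl(m_j^2+|\xi|^2+\sum_{a,b=1}^2
 (\gamma_{ab}+\gamma_{0a}\gamma_{0b})\xi_a\xi_b\Bigr)^{1/2}.
\]
We put $W_j^0=\Lambda_jw_j-i\pa_tw_j$ and $W_j=K_jw_j-i(\pa_t-X)w_j$. The
difference $W-W^0$ is obtained from $W^0$, $\overline{W^0}$ by operators of
order zero and size $O(\mm)$. Hence $\|W\|\sim\|w\|_E$. We have
\[
 (\pa_t-X-iK_j)W_j=[\pa_t-X,K_j]w_j-i\bigl((\pa_t-X)^2+K_j^2\bigr)w_j .
\]
The commutator has order one and size $O(\mm)$, and so does the difference
between $(\pa_t-X)^2+K_j^2$ and $\Box+m_j^2-\sum\gamma_{ab}\pa_a\pa_b$. By
\eqref{lin}, the right-hand side is therefore $-ih_j$ plus operators of order
zero and size $O(\mm)$ applied to $W^0$, $\overline{W^0}$.

For $\om=(\jb y,y)$ we define
\[
 \ell_j(t,y)=\bigl(\om_0^{-6}|\Phi_j(\om)|^2+\nu^2\bigr)^{1/2},\qquad
 \lambda_1=4\ell_2(t,\xi/m_1),\qquad\lambda_2=\ell_1(t,\xi/m_2),
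\]
and $V_j=\lambda_j^{1/2}W_j$. We have $\nu\le\lambda_j\lesssim1$ and
$-C\jb t^{-1}\le\pa_t\lambda_j/\lambda_j\le0$. The multipliers
$\lambda_j^{\pm1/2}$ have order zero and size $O(\nu^{-C})$. Let $\mathcal A$
be the skew-adjoint part of $X+i(K_1-\Lambda_1)$. It has order one and size
$O(\mm)$. The symbol of $X+i(K_j-\Lambda_j)$ is purely imaginary, and it is
independent of $j$ up to lower order terms. So
$\lambda_j^{1/2}(X+i(K_j-\Lambda_j))\lambda_j^{-1/2}-\mathcal A$ has order zero
for $j=1,2$.

In all these operators of order zero we separate the part linear in $u$,
express the derivatives of $u$ by $U^\pm$, and replace $W^0$ by $W$. The errors
have operator norm $O(\nu^{-C}\mm^2)$. We arrive at
\begin{gather}
 (\pa_t-i\Lambda_j-\mathcal A)V_j
 =\sum B[b^{\iota\iota'}_{jkl}](U_k^\iota,V_l^{\iota'})
 +\frac{\pa_t\lambda_j}{2\lambda_j}V_j+r_j,\label{V}\\
 \|r_j\|\lesssim\|h\|+\nu^{-C}\mm^2\|V\| .\nonumber
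\end{gather}
If $G\ne0$, there are further bilinear terms of the same form, which couple the
members of the family. Each symbol $b$ is built from polynomials in
$\eta,\Lambda_k(\eta)$ and from symbols evaluated at $\pm\xi$ or $\xi+\eta$.
Symbols of order one occur only through differences of their values at
$\xi+\eta$ and $\xi$. Therefore $b$ and $\jb t\pa_tb$ satisfy
\begin{equation}\label{symb}
 |\pa_\eta^I\pa_\xi^Jb|\lesssim\nu^{-C}\jb\eta^C\jb\xi^{-|J|},
 \qquad C=C(I,J).
\end{equation}
In particular $B[b](U,\cdot)$ is an operator of order zero and size
$O(\nu^{-C}\|U\|_{W^{C,\infty}})$. Since $\mathcal A$ is skew-adjoint,
\begin{equation}\label{dV}
 \frac12\frac d{dt}\|V\|^2\le
 \sum\Re\bigl(B[b](U_k^\iota,V_l^{\iota'}),V_j\bigr)_{L^2}
 +\sum_j\|r_j\|\|V_j\| .
\end{equation}

\noindent{\em Step 2: the symbols at the resonances.}
We leave $G$ aside in this step. The bilinear part of
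$(\pa_t-i\Lambda_j)W_j^0$ is $-2iQ_j(u,w)$. The passage from $W^0$ to $W$ adds
to each symbol a multiple of its phase $\phi$. The operator $\mathcal A$ only
affects the interactions with $l=j$, $\iota'=+$, which are not resonant. So the
values of the resonant symbols at $y=y'$ can be read off from plane waves. Let
$\om=(\jb y,y)$, $\theta=\om_0t+y\cdot x$,
$u_k=\Re(A_ke^{im_k\theta})$ and $w_l=\Re(B_le^{im_l\theta})$. Then
$U_k=A_ke^{im_k\theta}$ and $W_l^0=m_l\om_0B_le^{im_l\theta}$. The coefficient
of $e^{im_j\theta}$ in $2Q_j(u,w)$ is $\Phi_1(\bar A_1B_2+A_2\bar B_1)$ for
$j=1$, and $2\Phi_2A_1B_1$ for $j=2$. Hence, at $y=y'$,
\begin{equation}\label{values}
 b^{++}_{211}=\sqrt{\frac{\ell_1}{\ell_2}}\frac{\Phi_2}{im\om_0},\qquad
 b^{-+}_{112}=\sqrt{\frac{\ell_2}{\ell_1}}\frac{\Phi_1}{im\om_0},\qquad
 b^{+-}_{121}=\frac{\Phi_1}{im\om_0}.
\end{equation}
In \eqref{dV} we replace the second term of \eqref{three} by its complex
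conjugate and merge it with the first. The merged symbol is
\[
 b_*(\eta,\xi)=b^{++}_{211}(\eta,\xi)+\overline{b^{-+}_{112}(-\eta,\xi+\eta)},
\]
and it satisfies \eqref{symb}. The sign condition says that
$|\Phi_1|\Phi_2=|\Phi_2|\bar\Phi_1$. Since
$0\le\ell_j-\om_0^{-3}|\Phi_j|\le\nu$ and $\nu\le\ell_j\lesssim1$, we obtain at
$y=y'$
\begin{equation}\label{cancel}
 |b_*|=\frac{|\ell_1\Phi_2-\ell_2\bar\Phi_1|}{m\om_0\sqrt{\ell_1\ell_2}}
 \le\frac{\nu\om_0^2(\ell_1+\ell_2)}{m\sqrt{\ell_1\ell_2}}
 \lesssim\nu^{1/2}\om_0^2 .
\end{equation}

\noindent{\em Step 3: terms estimated directly.}
Let $\chi$ be a smooth cutoff, equal to $1$ on the unit disc and supported in
its double. Put $R=\nu^{-C_1}$ and $\rho=\nu^{C_2}$. The part
$(1-\chi(\eta/R))b$ of any symbol contributes
$O(\nu^{-C}R^{-1}\mm\|V\|^2)$ to \eqref{dV}. We fix $C_1$ so that this is
$O(\nu^{1/2}\mm\|V\|^2)$.

Next we consider the two remaining resonant symbols, multiplied by
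$\chi(\eta/R)\chi((y-y')/\rho)$. By \eqref{values} and \eqref{cancel},
\[
 b_*=\Lambda_1(\eta)^2e_1(\xi)+\tilde b_1,\qquad
 b^{+-}_{121}=\Phi_1(\jb y,y)e_2(\xi)+\tilde b_2,
\]
where $|e_1|\lesssim\nu^{1/2}$, $|e_2|\lesssim1$, and $\tilde b_1$,
$\tilde b_2$ vanish at $y=y'$. We apply Lemma \ref{mult} to each term. The
$\tilde b_i$ contribute $O(\rho\nu^{-C}R^C\mm\|V\|^2)$, which is
$O(\nu^{1/2}\mm\|V\|^2)$ once $C_2$ is fixed large. The term with $e_1$
contributes $O(\nu^{1/2}\|\Lambda_1^2U_1\|_{L^\infty}\|V\|^2)$. For the term
with $e_2$ we use the second assumption in \eqref{assume}:
\[
 \Phi_1\Bigl(\frac{\Lambda_2}{m_2},\frac{\nabla}{im_2}\Bigr)U_2
 =z-i\Lambda_2^{-1}\pa_tz+O(\mm^2)=O(\eps^{1/2}\jb t^{-1})
 \quad\text{in }L^\infty .
\]
Thus all these contributions are $O(\eps^{1/2}\jb t^{-1}\|V\|^2)$. In the
resonant terms coming from $G$, the same cutoff forces $|\xi|\lesssim R$. So
they contribute $O(\nu^{-C}\mm\|(w,\pa w)\|_{H^{-1}}\|V\|)$.

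\medskip\noindent{\em Step 4: the normal form.}
Let $b^\flat$ denote what is left of each symbol. By Lemma \ref{phase},
$|\phi|\gtrsim\nu^C$ on its support. If $\iota'=+$, then $\phi$ is a symbol of
order zero in $\xi$. If $\iota'=-$, it has order one, and
$|\phi|\gtrsim\nu^C\jb\xi$ on the support. Hence
$\mathcal B=B[b^\flat/(i\phi)](U_k^\iota,\cdot)$ has size $O(\nu^{-C}\mm)$, and
it has order $0$ or $-1$, respectively. Put
\[
 \mathcal N=\sum\Re(\mathcal BV_l^{\iota'},V_j)_{L^2}=O(\eps^{1/2}\|V\|^2).
\]
When we differentiate $\mathcal N$, the free evolutions of $U$ and $V$
reproduce the terms of \eqref{dV} with symbols $b^\flat$. The terms containing
$\mathcal A$ are $O(\nu^{-C}\mm^2\|V\|^2)$. Indeed, for $\iota'=+$ they combine
into $([\mathcal B,\mathcal A]V_l,V_j)_{L^2}$, because $\mathcal A$ is the same
for both components. For $\iota'=-$ we use that $\mathcal B$ has order $-1$. By
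\eqref{V}, all other terms are bounded by
\[
 C\nu^{-C}\mm\bigl((\mm+\jb t^{-1})\|V\|+\|h\|\bigr)\|V\| .
\]
Altogether,
\[
 \frac d{dt}\Bigl(\frac12\|V\|^2-\mathcal N\Bigr)\lesssim
 \frac{\eps^{1/2}}{\jb t}\|V\|^2
 +\bigl(\|h\|+\nu^{-C}\mm\|(w,\pa w)\|_{H^{-1}}\bigr)\|V\|,
\]
without the last term if $G=0$. Gronwall's lemma and
$\nu^{1/2}\|w\|_E\lesssim\|V\|\lesssim\|w\|_E$ finish the proof.
\end{proof}

\section{Proof of global existence and asymptotics}
We treat two cases together. In Case I the boundedness condition holds, and we
put $\Sigma=|\pa^{\le p}u|$. In Case II the hypotheses of Theorem
\ref{thm1}(i) hold, and we put $\Sigma=|z|+|\pa z|$ and $L=0$. Fix
$n\ge2L+40$ so large that Proposition \ref{energy} applies with $p=[n/2]+3$.
Take $\sigma$ from Proposition \ref{ray}, and let $\kappa>0$ be small. For a
solution on $[0,T)$ with $\|(f,g)\|_n\le\eps$, we define
\[
 M(T)=\sup_{0\le t<T,\ x\in\R^2}
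 \Bigl(\jb t^{-\kappa}\jb{t+r}|u|_p+\jb t\Sigma\Bigr).
\]

\begin{prp}\label{apriori}
If $\eps$ is small and $M(T)\le\eps^{1/2}$, then $M(T)\le C\eps$, where $C$ is
independent of $\eps$ and $T$.
\end{prp}

\begin{proof}
For $k+l\le n$, let
$E_{k,l}=\sum_{|I|\le k,\,|J|\le l}\|\pa^I\Gamma^Ju\|_E$; it is zero if an
index is negative. We first claim that
\begin{equation}\label{Ekl}
 E_{k,l}(t)\lesssim\eps\jb t^{C(n)\kappa}.
\end{equation}
In each product arising from $\pa^I\Gamma^JF$, all factors but one have order
at most $p$. We estimate these factors in $L^\infty$.

In Case I we use the standard energy inequality. A low order factor without
$\Gamma$ is $O(\eps^{1/2}\jb t^{-1})$. If it contains a $\Gamma$, it is
$O(\mm)$, and the other factor contains at most $l-1$ of them. Thus
\[
 E_{k,l}(t)\lesssim\eps+\int_0^t
 \bigl(\eps^{1/2}\jb{t'}^{-1}E_{k,l}+\mm E_{k+1,l-1}\bigr)dt',
\]
and \eqref{Ekl} follows by induction on $l$.

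In Case II, the functions $\pa_au$ satisfy \eqref{lin} with $G=0$ and
$\|h\|\lesssim\mm^2E_{1,0}$. Also $E_{1,0}\lesssim\sum_a\|\pa_au\|_E$, since
$m_j^2u_j=F_j-\Box u_j$. The term with $\mm^2$ can be absorbed, because
$\int_0^\infty\mm^2\jb t^{C\kappa}dt\lesssim\eps$. So Proposition \ref{energy}
gives \eqref{Ekl} for $l=0$, $k\le1$. For the other pairs $(k,l)$ we take the
family $\pa_x^I\Gamma^Ju$ with $|I|=k$, $|J|=l$. It satisfies \eqref{lin} with
\[
 \|h\|\lesssim\mm(E_{k-1,l}+E_{k+1,l-1})+\mm^2E_{k,l}.
\]
Here $G$ collects the terms in which exactly one $\pa_x$, and no $\Gamma$,
falls on the linear part of $\gamma_{ab}$. It has the required form because
$\gamma_{00}=0$, and it vanishes if $k=0$. If $k\ge1$, then
$\|(w,\pa w)\|_{H^{-1}}\lesssim E_{k-1,l}$. Higher time derivatives are
recovered from \eqref{eq}. Now \eqref{Ekl} follows from Proposition
\ref{energy} by induction on $l$ and, for fixed $l$, on $k$.

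Since $|F|_{n-3}\lesssim|u|_p|u|_{n-1}$, Lemma \ref{geo} and \eqref{Ekl} give
\eqref{rough} with $\delta=(C(n)+1)\kappa$. We choose $\kappa$ so that
$\delta\le\sigma$. By \eqref{rough} and Lemma \ref{cone},
\begin{equation}\label{outD}
 \jb{t+r}|u|_p\lesssim\eps\jb t^{-\sigma}\qquad\text{outside }D .
\end{equation}

In $D$ we use Proposition \ref{ray}. On each ray Lemma \ref{ode} applies, in
the variable $s-s_\om$, with $\eta=C\eps\om_0^{10-n}$ and any small $\mu$. For
$1\le|J|\le p$ we differentiate \eqref{pert}:
\[
 \bigl|(\pa_s-P'(\om,\beta))\Gamma^J\beta\bigr|\lesssim|\Gamma^JR|+\om_0^3
 \sum_{\substack{|J_1|+|J_2|\le|J|\\|J_1|,|J_2|<|J|}}
 |\Gamma^{J_1}\beta||\Gamma^{J_2}\beta| .
\]
By \eqref{init}, parts (a) and (b) of Lemma \ref{ode}, and induction,
\[
 |\Gamma^J\beta|\lesssim\eps\om_0^{|J|+10+L-n}e^{C(n)\mu s},\qquad|J|\le p .
\]
We take $\mu$ with $C(n)\mu\le\kappa$. Since $t=\om_0\tau$ and $p+11+L\le n$,
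\eqref{rep} yields $t|u|_p\lesssim\eps t^\kappa$ in $D$. Finally \eqref{rep}
and Lemma \ref{ode}(a) give $t\Sigma\lesssim\eps$ in $D$. In Case II we use here
that $|\Phi_1(-\om)|=|\Phi_1(\om)|$, so that
$t\Sigma\lesssim\om_0^2|\Phi_1\beta_2|+\eps$.
\end{proof}

By continuity, $M(T)\le C\eps$ and \eqref{Ekl} hold as long as the solution
exists. This proves Theorem \ref{thm1}(i) and the sufficiency part of Theorem
\ref{thm2}.

\begin{proof}[Proof of Theorem \ref{thm3}]
Lemma \ref{ode}(c) gives a solution $A(s,\om)$ of \eqref{red} for $s\ge s_\om$,
with
\begin{equation}\label{shadow}
 |A-\beta|\lesssim\eps\om_0^{10-n}e^{-(s-s_\om)/4}
 \le\eps\om_0^{10-n}e^{-\sigma(s-s_\om)}=\eps\om_0^{11-n}t^{-\sigma}.
\end{equation}
The fixed point depends continuously on $\om$. Since
$\eps\om_0^{13-n}s_\om$ is small, $A$ extends to $0\le s\le s_\om$ with
$|A|\lesssim\eps\om_0^{10-n}$. In $D$ we get
$|\mathcal R_{j,I}|\lesssim\eps t^{-1-\sigma}$ from \eqref{rep} and
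\eqref{shadow}. In the rest of $\{r<t\}$ the same bound follows from
\eqref{outD} and $\om_0\ge t^\sigma$. For $r\ge t$ we use \eqref{out}. This
proves the estimates in $L^\infty$ and $L^2$.

For data $\eps(f,g)$, the function $\eps^{-1}u$ converges on compact sets,
with its derivatives, to the free solution
$\Re\,e^{it\Lambda_j}(f_j-i\Lambda_j^{-1}g_j)$. By stationary phase, the
amplitude $\alpha$ of the latter tends to $A^0$ as $\tau\to\infty$. Hence
\begin{equation}\label{limit}
 \lim_{s\to\infty}\lim_{\eps\to0}\eps^{-1}\beta(s,\om)=A^0(\om)
\end{equation}
locally uniformly. As $A(s)-A(0)=O(\eps^2)$ for fixed $s$, the last assertion
follows from \eqref{shadow}.
\end{proof}

We can prescribe the value $A^0(\om^*)=a\in\C^N$ at any point $\om^*$. Take
$\psi\in C_0^\infty$ with $\psi(0)=1$, and let $f_j-i\Lambda_j^{-1}g_j$ have
the Fourier transform
$(im_j\om_0^*)^{-1}a_j\psi(\xi-m_j(\om_1^*,\om_2^*))$. Then
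\begin{equation}\label{choice}
 A^0(\om^*)=a,\qquad\|(f,g)\|_n\lesssim(\om_0^*)^n|a| .
\end{equation}

\begin{proof}[Proof of the necessity part of Theorem \ref{thm2}]
Assume \eqref{free}; we may enlarge $n$. Fix $\om^*$, $a$ and $S>0$, and take
the data $\eps(f,g)$ with \eqref{choice}. We claim that Proposition
\ref{apriori} holds, as in Case I with $L=0$, for $T\le e^{S/\eps}$ and small
$\eps$. The constants may now depend on $\om^*,a,S$. The boundedness condition
was used only to obtain $|\beta|\lesssim\eta=C\eps\om_0^{10-n}$, which implies
Lemma \ref{ode}(b). If $\om_0$ is so large that $\om_0^3\eta S/\eps$ is small,
direct integration of \eqref{pert} gives $|\beta|\le4\eta$. The other $\om$
form a bounded set, and there the bound follows from \eqref{free}. This proves
the claim.

So \eqref{pert} and \eqref{limit} are available. By the Arzel\`a-Ascoli theorem
and the integrated form of \eqref{pert}, $\eps^{-1}\beta(s/\eps,\om^*)$
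converges for $0<s<S$ to the solution $A$ of \eqref{red} with $A(0)=a$. Now
$|\alpha|\lesssim t(|u|+|\pa u|)$ and $\beta-\alpha=O(\eps\tau^{-1/2})$. Hence
\eqref{free} and \eqref{choice} give $|A(s)|\le C(\om_0^*)^n|a|$, with $C$
independent of $\om^*$, $a$ and $S$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
After symmetrization in $a,b$, the system has the form \eqref{QL}. Let $v$ be
as in \eqref{expand}, and let $\ell(v,v')$ be the cubic part of
$\mathcal L(v,\om v')$. By \eqref{expand}, $\pa_s\sum m_j^2|A_j|^2$ is twice
the mean value in $\theta$ of
$\sum v_j'Q_j=\frac d{d\theta}(\ell-v'\cdot\ell_{v'})$. This mean value is
zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
The boundedness condition implies the sign condition, since otherwise
\eqref{red2} has the blowing-up solution \eqref{selfsim} below. So $J_1$ and
$J_2$ are conserved. For small $\eps$, one of them is nonzero on an open set of
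$\om$. By stationary phase and density, a free solution of finite energy has
the expansion of Theorem \ref{thm3} in each region $|x|\le\theta t$,
$\theta<1$, with a profile $A^+(\om)$ independent of $s$ and an error $o(1)$ in
$L^2$. If $u$ were asymptotically free, $A(s-\log\om_0,\om)$ would therefore
converge in $L^2_{\rm loc}(\HH)$ to some $A^+$. The limit is fixed by the flow,
so $P(\om,A^+)=0$ almost everywhere. This forces $J_1=J_2=0$, a contradiction.
If the null condition fails, suitable data exist by \eqref{choice}.
\end{proof}

\section{Proof of instability}
Let $m=m_1$, $m_2=2m$, and fix $\om^*\in\HH$ with
$\Phi_1\Phi_2(\om^*)\notin[0,\infty)$. We write
$\cE(v)_j=(\Box+m_j^2)v_j-F_j(v,\pa v,\pa^2v)$. In this section $T$ is a large
parameter, $S=\log T$, and no constant depends on $T$.

\subsection{A blowing-up solution of the reduced system}
Near $\om^*$ we have $c_1c_2\notin(-\infty,0]$. The argument of
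$(1-i\vartheta)(1-2i\vartheta)$ maps $\vartheta\in\R$ diffeomorphically onto
$(-\pi,\pi)$. So there are smooth functions $\vartheta\in\R$, $q_1>0$,
$q_2\ne0$ of $\om$ with
\[
 c_1q_2=1-i\vartheta,\qquad c_2q_1^2=(1-2i\vartheta)q_2 .
\]
Put $A_j=q_je^{\zeta_j}$, $\lambda=\Re\zeta_2$, $d=\Re(\zeta_1-\zeta_2)$ and
$\varphi=\Im(2\zeta_1-\zeta_2)$. Then \eqref{red2} becomes
\[
 \zeta_1'=(1-i\vartheta)e^{\lambda-i\varphi},\qquad
 \zeta_2'=(1-2i\vartheta)e^{\lambda+2d+i\varphi}.
\]
For small $d,\varphi$ this gives
\begin{equation}\label{stable}
 \begin{aligned}
 e^{-\lambda}\lambda'&=1+O(|d|+|\varphi|),\\
 e^{-\lambda}d'&=-2d-3\vartheta\varphi+O(d^2+\varphi^2),\\
 e^{-\lambda}\varphi'&=4\vartheta d-3\varphi+O(d^2+\varphi^2).
 \end{aligned}
\end{equation}
The linear terms contribute $-16d^2-18\varphi^2$ to
$e^{-\lambda}(4d^2+3\varphi^2)'$. So the set $d=\varphi=0$ is attracting.

Choose $\chi\in C_0^\infty(\HH)$ supported close to $\om^*$, with
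$0\le\chi\le1$, $\chi(\om^*)=1$, and
$|\Gamma^J\chi|\le C_{J,\theta}(1-\chi)^\theta$ for all $J\ne0$ and
$0<\theta<1$. For instance, let $1-\chi=e^{-1/|\om-\om^*|^2}$ near $\om^*$ and
$\chi<1$ elsewhere. Put
\begin{equation}\label{selfsim}
 Y=1-\frac{\chi(\om)s}S,\qquad
 A_j(s,\om)=\frac{\chi(\om)}S\,q_jY^{-1+ij\vartheta}.
\end{equation}
This solves \eqref{red2} for $0\le s<S$ (compare \cite{mu}). Where $\chi>0$, it
has $d=\varphi=0$ and $e^\lambda=\chi/(SY)$. Let $\Psi$ be the propagator of
$\pa_sB=P'(\om,A)B$. We claim that, for $s'\le s$,
\begin{equation}\label{prop}
 |\Psi(s,s')|\lesssim\bigl(Y(s')/Y(s)\bigr)^2,\qquad
 |\Psi(s',s)|\le Y(s)^{-C}.
\end{equation}
The second bound follows from $|P'(\om,A)|\lesssim\chi/(SY)$. For the first, we
linearize the equations for $\zeta$ and use $\lambda$ as time. The variations
of $d$ and $\varphi$ decay. The variation of $\lambda$ then grows at most like
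$e^\lambda$, and so does that of $\Im\zeta_1$. Since $|A_j|\sim e^\lambda$, the
claim follows. Where $\chi=0$, $\Psi$ is the identity.

\subsection{Approximate solutions}
Let $c\in(0,1/8]$ be a constant, to be fixed in Section 7.4. We work in
$1\le\tau\le T-T^c$. There $Y\ge(S-s)/S$, and $\rho:=(\tau Y)^{-1}$ satisfies
\begin{equation}\label{rho}
 \tau^{-1}\le\rho\lesssim\tau^{-c/2},\qquad
 \frac\rho S\le\frac1{\tau(S-s)} .
\end{equation}
We write $\tau^{0+}$ in a bound which holds with $\tau^\theta$ for every
$\theta>0$. Let $\cS^k$ be the class of functions $g$, depending on $T$ and
supported in $\{\om\in\supp\chi\}$, such that
\[
 |\pa_\tau^l\Gamma^Jg|\lesssim S^{-1}\rho^{k+l}\tau^{0+}
 \qquad\text{for all }l,J .
\]
Let $\cT^k$ be the class of $\R^2$-valued finite sums $\sum_lg_le^{ilm\tau}$
with $g_l\in\cS^k$. The {\em resonant part} of such a sum consists of the terms
$l=\pm j$ in its $j$-th component. We have $\cS^k\cS^l\subset\cS^{k+l}$. By
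\eqref{hyp}, both $\tau^{-1}$ and $\pa_a$ map $\cS^k$ into $\cS^{k+1}$. The
choice of $\chi$ gives $|\Gamma^JY|\lesssim Y\tau^{0+}$, so
\[
 v^{(1)}:=\bigl(\tau^{-1}\Re(A_je^{im_j\tau})\bigr)_{j=1,2}\in\cT^1 .
\]

\begin{lem}\label{transport}
Let $k\ge2$ and $G\in\cS^{k+1}$. The solution of $\pa_sB=P'(\om,A)B+\tau^2G$
which vanishes at $s=S-1$ satisfies $\tau^{-1}B\in\cS^k$.
\end{lem}

\begin{proof}
The source is $O(S^{-1}\tau^{1-k}Y^{-k-1}\tau^{0+})$, and we want to show
$|B|\lesssim S^{-1}\tau^{1-k}Y^{-k}\tau^{0+}$. For $s\le S-1$ we have
$Y^{-1}\le1+s$. So the bound follows from the second estimate in \eqref{prop}
and $k\ge2$. For $s\ge S-1$ we have $\tau\sim T$, and the first estimate gives
\[
 |B(s)|\lesssim\frac{T^{1-k}T^{0+}}{SY(s)^2}\int_{S-1}^sY(s')^{1-k}ds'
 \le\frac{T^{1-k}T^{0+}}{SY(s)^k}\int_{S-1}^s\frac{ds'}{Y(s')} .
\]
The last integral is $O(S^2)=O(T^{0+})$. Since
$|\Gamma^J(P'(\om,A))|\lesssim Y^{-1}\tau^{0+}$, induction shows that
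$\Gamma^JB$ solves the same problem with a source of the same size. The
derivatives in $\tau$ are then estimated by the equation.
\end{proof}

\begin{lem}\label{wkb}
For every $K$ there is $v\in v^{(1)}+\cT^2$ such that
$|\pa^I\cE(v)|\lesssim S^{-1}\tau^{-K}$ for all $I$.
\end{lem}

\begin{proof}
By \eqref{rho} we may replace $F$ by a Taylor polynomial of high degree, and it
suffices to achieve $\cE(v)\in\cT^k$ for large $k$. We use the identity
\[
 (\Box+m_j^2)(ge^{ilm\tau})=\Bigl((j^2-l^2)m^2g
 +\frac{2ilm}\tau\pa_\tau(\tau g)+\Box g\Bigr)e^{ilm\tau}.
\]
For $g\in\cS^k$ the three terms are in $\cS^k$, $\cS^{k+1}$ and $\cS^{k+2}$.

Suppose that $v\in v^{(1)}+\cT^2$, that $\cE(v)\in\cT^k$, and that the resonant
part of $\cE(v)$ is in $\cT^{k+1}$. By \eqref{red2}, this holds for
$v=v^{(1)}$ and $k=2$. Dividing the non-resonant coefficients of $\cE(v)$ by
$(j^2-l^2)m^2$, we find a correction in $\cT^k$ after which
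$\cE(v)\in\cT^{k+1}$. Next we add $\tau^{-1}\Re(B_je^{im_j\tau})$ to $v_j$,
where $\tau^{-1}B\in\cS^k$. This changes $\cE(v)$ by an element of $\cT^{k+1}$,
whose resonant part is
\[
 \tau^{-2}\Re\Bigl(2im_j\bigl(\pa_sB-P'(\om,A)B\bigr)_je^{im_j\tau}\Bigr)
 \quad\text{modulo }\cT^{k+2}.
\]
By Lemma \ref{transport}, we can choose $B$ so that the resonant part of the
new error is in $\cT^{k+2}$. This is our hypothesis with $k+1$ in place of $k$.
\end{proof}

We multiply $v$ by a cutoff which vanishes for $\tau\le1$ and equals $1$ for
$\tau\ge2$, and extend it by zero. The bound for $\cE(v)$ persists. By
\eqref{rho},
\begin{equation}\label{vbound}
 |\pa^Iv|\le\frac{C_I+C_{I,K}\tau^{-c/4}}{\tau(S-s)},
\end{equation}
where $C_I$ does not depend on $K$.

\subsection{Exact solutions}
Let $(t',x')$ be Lorentz coordinates with
$t'=\om_0^*t+\om_1^*x_1+\om_2^*x_2$. The ray $\om=\om^*$ is $x'=0$, and
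$\tau^2=t'^2-|x'|^2$. The form \eqref{QL} is preserved. Fix $\varkappa>1$ with
$\varkappa|(\om_1^*,\om_2^*)|<\om_0^*$, and put
\[
 \mathcal K(t_0,t_1,\varrho)=
 \{t_0\le t'\le t_1,\ |x'|\le\varrho+\varkappa(t_1-t')\},\qquad\varrho\ge1 .
\]

\begin{lem}\label{compare}
For each $k\ge4$ there are $C_*,\delta_1>0$ with the following property. Let
$\mathcal K=\mathcal K(t_0,t_1,\varrho)$ have diameter $\ell_0$. Let $v$ be
smooth on $\mathcal K$, with $|\pa^{\le k+3}v|\le b(t')\le\delta_1$ and
$|\pa^{\le k+1}\cE(v)|\le\eta$. Put
$\Theta=\ell_0^{C_*}\exp(C_*\int_{t_0}^{t_1}b)$, and assume $\eta\Theta\le1$.
Then smooth Cauchy data on the base of $\mathcal K$, within $\eta$ of those of
$v$ in $C^{k+2}$, give a solution $u$ of \eqref{eq} in $\mathcal K$, and
$|\pa^{\le k}(u-v)|\le\eta\Theta$.
\end{lem}

\begin{proof}
As long as $|\pa^{\le k}(u-v)|\le\delta_1/\ell_0$, the lateral boundary is
spacelike for the equation. We apply the energy inequality on the sections of
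$\mathcal K$ to $\pa^I(u-v)$, $|I|\le k+1$. Gronwall's lemma and Sobolev's
inequality on discs of radius at least one give
$|\pa^{\le k}(u-v)|\le C\eta\ell_0^2\exp(C\int b)$. Since $\ell_0\ge2$, this
improves the assumed bound if $C_*$ is large.
\end{proof}

Put $\ell=T^c$ and $\mathcal K_1=\mathcal K((1-\theta)T,T-\ell,4\varkappa\ell)$,
with a small fixed $\theta>0$. By the choice of $\varkappa$, the base of
$\mathcal K_1$ lies in $\{T/2\le t\le t_2\}$ for large $T$, where
$t_2=(1-\theta')\om_0^*T$ with a fixed $\theta'>0$. We take $\supp\chi$ so small
that $\tau\le(1-\theta'/2)T$ whenever $t\le t_2$ and $\om\in\supp\chi$.

Let $n\ge20$. We solve \eqref{eq} backward from $t=t_2$, with the Cauchy data
of $v$. In $\{t\le t_2\}\cap\supp v$ we have $S-s\gtrsim1$ and
$\tau\sim\jb{t+r}$, and all derivatives of $v$ are $O(S^{-1})$. Put
\[
 \mathcal N(t)=\sum_{|I|\le n+1}\bigl\|(1+t^2+r^2)^{n/2}\pa^I(u-v)(t)\bigr\|.
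\]
As long as $\mathcal N$ is small, the energy inequality and \eqref{vbound} give
\[
 \mathcal N(t)\le\frac{C_K}S\jb t^{n+2-K}+\int_t^{t_2}
 \Bigl(\frac C{\jb{\tilde t}}+\frac{C_K}{\jb{\tilde t}^{1+c/4}}\Bigr)
 \mathcal N(\tilde t)\,d\tilde t,
\]
where $C$ depends on $n$ but not on $K$. For large $K$, Gronwall's lemma yields
$\mathcal N(t)\lesssim S^{-1}\jb t^{n+2-K}$. So $u$ exists on $[0,t_2]$ for
large $T$. Its data at $t=0$ are in $C_0^\infty$ by finite propagation speed.
Since $v$ vanishes near $t=0$,
\begin{equation}\label{small}
 \|(f,g)\|_n\le C_n/S .
\end{equation}

In $\mathcal K_1$ we have $T/2\le\tau\le t'$. So \eqref{vbound} gives
$|\pa^{\le10}v|\le C/(T-t')$ for large $T$, with $C$ independent of $K$. Hence
Lemma \ref{compare} applies with $k=7$ and $\Theta\le T^C$. If $K$ is large
enough, $u$ extends to $\mathcal K_1$, and
\begin{equation}\label{close}
 |\pa^{\le7}(u-v)|\le T^{-1}\quad\text{in }\mathcal K_1 .
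\end{equation}

\subsection{Proof of Theorem \ref{thm1}(ii)}
On the top of $\mathcal K_1$ we have $|x'|\lesssim\ell$. By \eqref{hyp} in the
primed coordinates, each $w\in\cT^1$ satisfies there
$|\nabla_{x'}w|\lesssim\ell/T+T^{-1}T^{0+}$. This applies to all $\pa^Iv$. By
\eqref{close}, the Cauchy data of $u$ on the top are therefore within
$T^{-1/2}$, in $C^6$, of the constants $(v,\pa_{t'}v)(T-\ell,0)$. Let $U(t')$ be
the solution of \eqref{eq} with these constant data. It solves an ordinary
differential equation.

Put $\alpha_j=e^{-im_jt'}(U_j+U_j'/(im_j))$ and
$\beta=\alpha-\sum_{\mu\ne0}(i\mu)^{-1}e^{i\mu t'}P_\mu(\om^*,\alpha)$. As in
Proposition \ref{ray}, we have
\[
 \beta'=P(\om^*,\beta)+O(|\beta|^3)
\]
while $\beta$ is small. At $t'=T-\ell$ we have
$\beta_j=(1+o(1))\tau^{-1}A_j$ as $T\to\infty$. Write $\beta_j=q_je^{\zeta_j}$.
Then, initially, $e^\lambda=(1+o(1))/\ell$ and $d,\varphi=o(1)$. The equations
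\eqref{stable} hold with additional errors $O(e^\lambda)$.

Fix a small $\mu_0>0$, and then $\delta_2>0$ much smaller. While
$e^\lambda\le\delta_2$, the set $4d^2+3\varphi^2\le\mu_0^2$ is forward
invariant, and $\frac12e^\lambda\le\lambda'\le2e^\lambda$ in it. Thus
$e^\lambda$ reaches $\delta_2$ at a time $t_3$ with
$\ell/3\le t_3-(T-\ell)\le3\ell$, and
\begin{equation}\label{Ubound}
 |\pa^{\le7}U(t')|\lesssim e^\lambda
 \le\bigl(\delta_2^{-1}+\tfrac12(t_3-t')\bigr)^{-1},
 \qquad T-\ell\le t'\le t_3 .
\end{equation}
On $[t_3-2\pi/m,t_3]$ we have
$U_1=\Re(\beta_1(t_3)e^{imt'})+O(\delta_2^2)$. So $U_1$ takes there a value
greater than $2\delta_0$, where $\delta_0=q_1(\om^*)\delta_2/4$.

We apply Lemma \ref{compare} with $k=4$ to $U$ in
$\mathcal K_2=\mathcal K(T-\ell,t_3,1)$. The base of $\mathcal K_2$ lies in the
top of $\mathcal K_1$. By \eqref{Ubound}, $\Theta\le\ell^{C_0}$ for large $T$,
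where $C_0$ does not depend on $c$, $K$ or $n$. We now fix $c$ so that
$C_0c\le1/4$. Then $u$ extends to $\mathcal K_2$, and
\begin{equation}\label{final}
 |\pa^{\le4}(u-U)|\le T^{-1/4}\quad\text{in }\mathcal K_2 .
\end{equation}
Hence $u_1>\delta_0$ at a point of $\mathcal K_2$. Both cones lie in
$\{0\le t\le T^2\}$. By uniqueness, any smooth solution on $[0,T^2]\times\R^2$
with the data $(f,g)$ agrees with $u$ in $\{t\le t_2\}$, then in
$\mathcal K_1$, and then in $\mathcal K_2$. In view of \eqref{small}, the
choice $S=C_n/\eps$ proves (ii).\qed

\subsection{Proof of Theorem \ref{thm1}(iii)}
We use the positivity of the fundamental solution of $\Box$, as in Keller's
comparison argument \cite{keller}. Take a sequence of the solutions just
constructed, with $n\to\infty$ and with $T\to\infty$ so fast that the data tend
to zero in every norm. By \eqref{Ubound}, we may assume that $U(t_3+\cdot)$
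converges in $C^1_{\rm loc}((-\infty,0])$ to a function $U^\infty$. It tends to
zero at $-\infty$, and $\sup U_1^\infty\ge2\delta_0$. Let $y_0\in(0,\delta_0)$
be a regular value of $U_1^\infty$, and let $t_0<0$ be the first time at which
it is attained. Then $y_1=(U_1^\infty)'(t_0)>0$.

Let $\zeta(u,\pa u)$ be a compactly supported cutoff, equal to $1$ on a ball
about the origin containing all values of the constructed solutions. Put
$C_1=\sup|\zeta\cdot(F_1-m_1^2u_1)|$, and take $r_1\in(0,1]$ with
$C_1r_1\le y_1/2$. For large $M$, let $\psi$ be a smooth nondecreasing function
with $\psi(y)=0$ for $y\le y_0+y_1r_1/8$ and $\psi(y)=My^2$ for
$y\ge y_0+y_1r_1/4$. We define
\[
 F_1^\sharp=m_1^2u_1+\zeta\cdot(F_1-m_1^2u_1)+\psi(u_1),\qquad F_2^\sharp=F_2 .
\]
In $\{t\le t_2\}$, in $\mathcal K_1$, and in
$\mathcal K_2\cap\{t'\le t_3+t_0\}$, we have $u_1\le y_0+o(1)$. So $u$ also
solves the system with $F^\sharp$ in these regions.

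Suppose that this system has a global smooth solution with the same data. Then
$\Box u_1\ge-C_1+\psi(u_1)$ everywhere. For $0\le\varrho\le r_1$ put
\[
 y(\varrho)=\min\{u_1:\ t'=t_3+t_0+\varrho,\ |x'|\le r_1-\varrho\}.
\]
Poisson's formula and \eqref{final} give
\[
 y(\varrho)\ge y_0+\tfrac34y_1\varrho-o(1)
 +\int_0^\varrho(\varrho-\varrho')\psi(y(\varrho'))\,d\varrho' .
\]
Far enough along the sequence, we thus have $y\ge y_0+y_1r_1/4$ on
$[r_1/2,r_1]$, and
\[
 y(\varrho)\ge y_0
 +M\int_{r_1/2}^\varrho(\varrho-\varrho')y(\varrho')^2\,d\varrho'
\]
there. So $y$ dominates the solution of $\tilde y''=M\tilde y^2$ with the data
$(y_0,0)$ at $r_1/2$. If $M$ is large, this solution blows up before $r_1$.
This contradiction completes the proof of Theorem \ref{thm1}.\qed

\end{document}
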